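\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\lk}{l_{TSP}(k,n)}
\renewcommand{\epsilon}{\varepsilon}

\title{Exact asymptotics for the $k$-Traveling Salesman Problem\\ and the Traveling Repairman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ random points in the plane, Blanchard, Jacquillat and Jaillet estimated, up to constant factors, the shortest path through $k$ of the points ($k$-TSP) and the least total latency of a route through all of them (TRP). We find the exact first-order behavior of both. For the $k$-TSP, we treat every bounded density and the whole range $2\le k\le n$. For the TRP, we prove that the latency divided by $n\sqrt n$ converges almost surely for every compactly supported distribution, and we give a variational formula for the limit. Those authors asked whether the Beardwood--Halton--Hammersley constant is the true constant in the two problems. It is not. For the uniform $k$-TSP it appears only when $k/n\to1$, and for the TRP no constant turns their estimate into an equality for all densities. We also prove that the limiting cost of visiting a fraction $\delta$ of the points is strictly convex in $\delta$. These results settle two open problems of Aldous and Krikun in the plane.
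\end{abstract}

\section{Introduction}

This paper concerns two routing problems in which the server gives some customers priority over others. In the $k$-traveling salesman problem ($k$-TSP), the server picks $k$ of $n$ customers and joins them by a path that is as short as possible. In the traveling repairman problem (TRP), everyone is served, and the cost is the sum of the customers' waiting times, or total latency.

For the ordinary traveling salesman problem (TSP) on random points, the Beardwood--Halton--Hammersley (BHH) theorem \cite{BHH} gives the optimal cost up to a factor $1+o(1)$. It involves a single universal constant $\beta$. We prove results of the same precision for the $k$-TSP and the TRP, and we determine how their limits compare with $\beta$.

\subsection{Related work}

Our starting point is the work of Blanchard, Jacquillat and Jaillet \cite{BJJ}. For uniform points, they show that the expected $k$-TSP length is of order
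\[
r_{k,n}:=\frac{k-1}{n^{\frac12\left(1+\frac1{k-1}\right)}}.
\]
For points with density $f$, they show that the expected TRP latency is asymptotically within universal constant factors of $G(f)\,n\sqrt n$, where
\begin{equation}\label{eq:G}
G(f):=\frac12\iint\min\Big(f(y)\sqrt{f(x)},\,f(x)\sqrt{f(y)}\Big)\,dx\,dy
\end{equation}
is their integral $\iint g_f$ written symmetrically. They note that serving zones by decreasing density, with an optimal TSP tour in each, gives the upper bound $\beta G(f)\,n\sqrt n$. They ask whether this bound is tight, and whether the $k$-TSP length is asymptotic to $\beta k/\sqrt n$ for large $k$. Their companion report \cite{BJJ2} has further constant-factor estimates, including one for $k=\Theta(n)$ that is stated without proof. See also \cite{CP} for continuous approximations with time-based objectives.

Aldous and Krikun \cite{AK} studied the shortest cycle through a fixed fraction $\delta$ of $n$ uniform points. Its normalized average edge length converges to a limit $c(\delta)$, which is nondecreasing in $\delta$. Their Open Problem 2 is to prove that $c$ is strictly increasing. Their Open Problem 5 is to prove that $c(0+)$ governs cycles through $k=o(n)$ points when $k$ exceeds every power of $\log n$. A later note \cite{AKapp} reports the bound $c(0+)\le0.607$, valid up to Monte Carlo error. As $0.6421\le\beta\le0.8810$ \cite{DC}, this is numerical evidence that $c(0+)<\beta$. Verges \cite{Verges} proved a large deviation principle for the mass that a path of given length can collect from a Poisson process. Our Lemma~\ref{lem:rate} is essentially the unit-mass case of that result.

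Our proof of strict convexity adapts the argument of Imry and Ma \cite{IM} and Aizenman and Wehr \cite{AW} that disorder removes first-order phase transitions in two dimensions. The perturbation we use is a slight dilation of the points, a device from Chatterjee's work on fluctuations \cite{Chatterjee}. Su \cite{Su} has recently used a boundary comparison to study Gaussian fluctuations in planar Euclidean optimization. Finally, treating a TRP route as a concatenation of TSP paths is a familiar idea in approximation algorithms \cite{ArK}.

\subsection{Contributions and outline}

There are three contributions.
\begin{itemize}
\item[--] We give the first-order asymptotics of the $k$-TSP for all $2\le k\le n$ and all bounded densities (Theorem~\ref{thm:ktsp}, Section~\ref{sec:ktsp}). When $k$ is proportional to $n$, any compactly supported distribution is allowed.
\item[--] We prove that $\delta c(\delta)$ is strictly convex and has infinite slope at $\delta=1$ (Theorem~\ref{thm:convex}). Together with the first contribution, this answers the $k$-TSP question of \cite{BJJ} and the planar case of Open Problems 2 and 5 of \cite{AK}.
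\item[--] We prove an almost sure limit theorem for the TRP (Theorem~\ref{thm:trp}, Section~\ref{sec:trp}). The limit is strictly below $\beta G(f)$ for every density, and it is not a constant multiple of $G(f)$ (Theorem~\ref{thm:compare}).
\end{itemize}
Section~\ref{sec:setup} fixes the notation and summarizes the results. Supporting estimates are proved in the appendices.

\section{Setup, overview of results, and practical implications}\label{sec:setup}

\subsection{Setup and preliminaries}

Let $V=\{X_1,\dots,X_n\}$ consist of independent points with law $\mu$ on a compact set $\cK\subset\R^2$. Coinciding points are counted separately. Let $f$ be the density of the absolutely continuous part of $\mu$. In a service order $x_1,x_2,\dots$, the latency of $x_i$ is $l_i=\sum_{j<i}|x_{j+1}-x_j|$. We use three optimal values:
\begin{enumerate}
\item $L(W)$ is the length of a shortest closed tour through a finite set $W$, with $L(\emptyset)=0$.
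\item $\lk$ is the minimum of $l_k$ over all sequences of $k$ distinct elements of $V$.
\item $l_{TRP}$ is the minimum of $l_1+\dots+l_n$ over all orderings of $V$.
\end{enumerate}
Our theorems are compatible with dilations, so in proofs we take $\cK\subset[0,1]^2$. We write $\Pi$ for a Poisson process of unit intensity on $\R^2$, and $\Pi_s=\Pi\cap[0,s]^2$. The letter $C$ denotes universal constants that may change from line to line. We rely on two known limit theorems.

\begin{theorem}[BHH theorem \cite{BHH,Steele}]\label{thm:BHH}
There is a constant $\beta>0$ such that, for every $\mu$, $L(V)/\sqrt n\to\beta\int\sqrt f$ almost surely.
\end{theorem}

\begin{theorem}[{Aldous and Krikun \cite[Theorem 1(a),(b),(e)]{AK}}]\label{thm:AK}
There is a continuous nondecreasing function $c$ on $(0,1]$, with $c(1)=\beta$ and $c_0:=c(0+)>0$, such that $\psi(\delta):=\delta c(\delta)$ is convex and the following hold.
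\begin{enumerate}
\item[(a)] For $n$ uniform points in $[0,1]^2$, the length of the shortest cycle through $\lceil\delta n\rceil$ of them, divided by $\sqrt n$, converges to $\psi(\delta)$ in $L^2$.
\item[(b)] Let $T_k$ be the length of the shortest path that starts at the origin and visits $k$ points of $\Pi$. Then $T_k/k\to c_0$ in probability.
\end{enumerate}
\end{theorem}

We set $\psi(0)=0$. The next lemma collects standard deterministic bounds. It is proved in Appendix~\ref{app:prelim}, along with Proposition~\ref{prop:partition} and Lemma~\ref{lem:conc} below.

\begin{lemma}\label{lem:patch}
Let $W,W'$ be finite sets.
\begin{enumerate}
\item[(a)] If both lie in a square of side $s$, then $L(W)\le L(W\cup W')\le L(W)+L(W')+Cs$ and $|L(W)-L(W')|\le Cs\sqrt{|W\triangle W'|}$. In particular, $L(W)\le Cs\sqrt{|W|}$.
\item[(b)] If $W$ lies in a square partitioned into $m^2$ squares $Q_i$ of side $s$, then $|L(W)-\sum_iL(W\cap Q_i)|\le Cm^2s$.
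\item[(c)] If $Q$ is a square of side $s$, $W\cap Q\ne\emptyset$ and $W'\subset Q$, then
\[
L\big((W\setminus Q)\cup W'\big)\le L(W)-L(W\cap Q)+L(W')+17s.
\]
\end{enumerate}
\end{lemma}

The convergence in Theorem~\ref{thm:AK}(a) is uniform in $\delta$, because the lengths are monotone in $\delta$ and $\psi$ is continuous. Conditioning on $|\Pi_s|$, and using Lemma~\ref{lem:patch}(a) for uniform integrability, we get (with $0/0=0$)
\begin{equation}\label{eq:unif}
\max_{0\le k\le|\Pi_s|}\left|\frac1{s^2}\min_{W\subset\Pi_s,\ |W|=k}L(W)-\psi\Big(\frac k{|\Pi_s|}\Big)\right|\longrightarrow0\quad\text{in }L^1\text{ as }s\to\infty.
\end{equation}

The function $\psi$ describes one pass through a region. A repairman may make several passes, so we need a version of $\psi$ for several disjoint sets of points. A \emph{$K$-partition} of a random set is an ordered partition into $K$ possibly empty classes, which may use additional randomness. The \emph{profile} of a $K$-partition $(W_1,\dots,W_K)$ of $\Pi_s$ is the vector $(a,b)\in\R^K\times\R^K$ with
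\[
a_j=\E|W_j|/s^2,\qquad b_j=\E L(W_j)/s^2.
\]
Let $\cC_K$ be the set of all limits of profiles along sequences $s\to\infty$. It is compact, and its elements satisfy $\sum_ja_j=1$ and $b_j\le C\sqrt{a_j}$. Merging classes with Lemma~\ref{lem:patch}(a), and then using \eqref{eq:unif} and Jensen's inequality, gives
\begin{equation}\label{eq:merge}
\sum_{j\in H}b_j\ge\psi\Big(\sum_{j\in H}a_j\Big)\qquad\text{for all }(a,b)\in\cC_K,\ H\subset\{1,\dots,K\}.
\end{equation}
Taking $W_1$ to be a minimizer in \eqref{eq:unif} shows that
\begin{equation}\label{eq:attain}
\text{for each }\delta\in[0,1],\text{ some }(a,b)\in\cC_2\text{ has }a_1=\delta\text{ and }b_1=\psi(\delta).
\end{equation}
Different locations may use different profiles. We therefore let $\cR_K(f)$ be the closure of the set of vectors
\begin{equation}\label{eq:R}
(A,B)=\left(\int f(x)\,a(x)\,dx,\ \int\sqrt{f(x)}\,b(x)\,dx\right),\qquad(a,b):\R^2\to\cC_K\text{ measurable}.
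\end{equation}

Fix a Lebesgue-null set that carries the singular part of $\mu$. Let $V^{\rm s}$ be the points of $V$ in this set, and let $V^{\rm a}=V\setminus V^{\rm s}$. Theorem~\ref{thm:BHH}, applied to the singular part, and bounded convergence give $\E L(V^{\rm s})=o(\sqrt n)$. The set $\cR_K(f)$ describes exactly what can be achieved on the remaining points.

\begin{proposition}\label{prop:partition}
Fix $K$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] For any $K$-partitions $(V_1,\dots,V_K)$ of $V^{\rm a}$, put $A_j^n=\E|V_j|/n$ and $B_j^n=\E L(V_j)/\sqrt n$. The distance from $(A^n,B^n)$ to $\cR_K(f)$ tends to $0$.
\item[(b)] For any $(A,B)\in\cR_K(f)$, there are $K$-partitions of $V^{\rm a}$ such that $|V_j|/n\to A_j$ and $L(V_j)/\sqrt n\to B_j$ in $L^1$ for all $j$.
\end{enumerate}
\end{proposition}

The last preliminary reduces almost sure convergence to convergence of expectations.

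\begin{lemma}\label{lem:conc}
Let $Z_n=l_{TRP}/(n\sqrt n)$, or let $Z_n=\lk/\sqrt n$ for any sequence $k=k_n$. Then $Z_n-\E Z_n\to0$ almost surely and in $L^1$.
\end{lemma}

\subsection{Main results}

For uniform points in the unit square, Theorem~\ref{thm:ktsp} gives
\[
\frac{\E[\lk]}{r_{k,n}}\longrightarrow
\begin{cases}
\gamma(\infty)&\text{if }1\ll k\ll\log n,\\
\gamma(\alpha)&\text{if }k\sim\alpha^{-1}\log n,\\
c_0&\text{if }\log n\ll k\ll n,\\
c(\delta)&\text{if }k\sim\delta n,
\end{cases}
\]
where $\gamma$ is a universal function. For $0<\alpha<\infty$ and $0<\delta<1$, we prove that
\[
\frac1e\sqrt{\frac2\pi}\ \le\ \gamma(\infty)\ <\ \gamma(\alpha)\ <\ c_0\ <\ c(\delta)\ <\ \beta.
\]
For fixed $k$, the rescaled length remains random and has a Weibull limit.

For the TRP, Theorem~\ref{thm:trp} gives $l_{TRP}\sim\Lambda(f)\,n\sqrt n$ almost surely, where $\Lambda(f)$ is the infimum of a bilinear form over the sets $\cR_K(f)$. Theorem~\ref{thm:compare} shows that $c_0G(f)<\Lambda(f)<\beta G(f)$ for every density.

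\subsection{Implications for transportation and logistics operations}

For an operator who may decline customers, $\psi$ is the routing cost as a function of coverage. By Theorem~\ref{thm:convex}, the marginal cost of coverage increases strictly and is unbounded near full coverage. Thus, however large the reward per customer is on the scale $n^{-1/2}$, it pays to decline a positive fraction of customers.

For an operator who minimizes waiting times, the same fact makes it worthwhile to return to a zone. The proof of Theorem~\ref{thm:compare} improves on the zone-by-zone policy by postponing a small fraction of each zone's customers to a final pass. The time this saves for everyone else outweighs the extra delay to those customers.

\section{The \texorpdfstring{$k$}{k}-Traveling Salesman Problem}\label{sec:ktsp}

When $k=o(n)$, the server can stay where the density is nearly maximal. If moreover $k=O(\log n)$, there are enough possible locations for the server to find a configuration whose probability is exponentially small in $k$. When $k$ is proportional to $n$, the server must instead decide what fraction $a(x)$ of the points to visit near each location $x$. Accordingly, define
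\[
\Psi_f(\delta):=\inf\left\{\int\sqrt f\,\psi(a)\ :\ a:\R^2\to[0,1]\text{ measurable},\ \int f\,(1-a)\le1-\delta\right\}.
\]
Also define $v_k$ so that $k!\,v_k$ is the Lebesgue measure of the set of $(y_2,\dots,y_k)\in\R^{2k-2}$ for which $0,y_2,\dots,y_k$ lie, in some order, on a path of length at most $1$.

\begin{theorem}\label{thm:ktsp}
There is a continuous, strictly decreasing function $\gamma$ on $[0,\infty]$, with $\gamma(0)=c_0$ and $\gamma(\infty)\ge\sqrt{2/\pi}/e$, such that the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\mu$ has a bounded density $f$ and $k\ge2$ is fixed, then for all $t>0$,
\[
\Pb\left[n^{\frac k{2k-2}}\,\lk>t\right]\longrightarrow\exp\Big(-v_k\,t^{2k-2}\int f^k\Big),
\]
and the mean of $n^{k/(2k-2)}\lk$ converges to the mean of this law.
\item[(ii)] If $\mu$ has a bounded density $f$, $k\to\infty$ and $k=o(n)$, then
\[
\sqrt{\|f\|_\infty}\,\frac{\lk}{r_{k,n}}-\gamma\Big(\frac{\log n}{k-1}\Big)\longrightarrow0\quad\text{in }L^1.
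\]
\item[(iii)] For any $\mu$, if $k/n\to\delta\in(0,1]$, then $\lk/\sqrt n\to\Psi_f(\delta)$ almost surely and in $L^1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:convex}
The function $\psi$ is strictly convex on $[0,1]$. In particular, $c$ is strictly increasing. Moreover, $(\beta-\psi(1-\epsilon))/\epsilon\to\infty$ as $\epsilon\downarrow0$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $\mu$ be uniform on a compact set of area $\cA>0$, and put $Z_n=\lk\sqrt{n/\cA}\,/k$. Then $Z_n\to\beta$ in probability if and only if $k/n\to1$, and $Z_n\to c_0$ in probability if and only if $\log n\ll k\ll n$.
\end{corollary}

\begin{proof}
We pass to subsequences. If $k$ is constant, then $Z_n\to0$. If $1\ll k\ll n$ and $\log n/k\to\alpha\in[0,\infty]$, then $Z_n\to e^{-\alpha/2}\gamma(\alpha)$. This equals $c_0$ for $\alpha=0$ and is smaller otherwise. If $k/n\to\delta>0$, Jensen's inequality gives $\Psi_f(\delta)=\sqrt\cA\,\psi(\delta)$, so $Z_n\to c(\delta)$. By Theorem~\ref{thm:convex}, this exceeds $c_0$ and equals $\beta$ only for $\delta=1$.
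\end{proof}

Open Problem 5 of \cite{AK} concerns cycles in a square, and it follows at once. For $\log n\ll k\ll n$, the lower bound for paths also holds for cycles. For the upper bound, apply Theorem~\ref{thm:AK}(a) in a sub-square of $[0,1]^2$ of area $k/(\delta n)$. With probability tending to one, it contains a cycle through $k$ points of length $(c(\delta)+o(1))k/\sqrt n$. Then let $\delta\downarrow0$.

\subsection{Unusually short paths}

Let $q(k,\ell)=\Pb[T_k\le\ell]$. Appendix~\ref{app:rate} proves the following form of the large deviation result of \cite{Verges}.

\begin{lemma}\label{lem:rate}
For every $x>0$, the limit $I(x)=\lim_k-\frac1k\log q(k,xk)$ exists and is finite. The function $I$ is convex and nonincreasing on $(0,\infty)$, and $I(x)=0$ if and only if $x\ge c_0$.
\end{lemma}

For $k\ll\log n$ we need to let $x$ tend to $0$ with $k$, which Lemma~\ref{lem:rate} does not allow. We factor out the singularity at $0$ by defining $h_k$ and $h$ through
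\[
q(k,xk)=\Big(\frac x{h_k(x)}\Big)^{2k},\qquad h(x)=x\,e^{I(x)/2}.
\]

\begin{lemma}\label{lem:h}
The function $h$ extends to a continuous, strictly increasing function on $[0,\infty)$ with $h(0)\ge\sqrt{2/\pi}/e$. Moreover, $h_k\to h$ uniformly on $(0,R]$ for every $R$.
\end{lemma}

\begin{proof}
Call a set of $k$ points \emph{short} if it lies on a path of length at most $\ell$ from the origin. By scaling, the expected number of short subsets of $\Pi$ has the form $w_k\ell^{2k}$. We claim that
\begin{equation}\label{eq:moment}
e^{-20(\ell+1)}\,w_k\ell^{2k}\le q(k,\ell)\le w_k\ell^{2k}.
\end{equation}
The upper bound is Markov's inequality. For the lower bound, parametrize a path from the origin by arclength, and let $z_i\in\mathbb Z^2$ be nearest to its position at time $i$, for $0\le i\le\lfloor\ell\rfloor$. (The path stays still after it ends.) Then $z_0=0$ and $\|z_{i+1}-z_i\|_\infty\le2$, and the path lies in the union $U$ of the squares of side $4$ centered at the $z_i$. There are at most $25^\ell$ possible sets $U$, each of area $|U|\le16(\ell+1)$. For one of them, the expected number of short subsets of $\Pi\cap U$ is at least $25^{-\ell}w_k\ell^{2k}$. This expectation, multiplied by $e^{-|U|}$, is the probability that $\Pi\cap U$ has exactly $k$ points and is short. This proves \eqref{eq:moment}.

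Counting ordered sequences as in \cite[Lemma 2]{BJJ} gives
\[
w_k\le\int_{t_i\ge0,\ \sum t_i\le1}\ \prod_{i=1}^k2\pi t_i\,dt_i=\frac{(2\pi)^k}{(2k)!}\le\Big(\frac{\pi e^2}{2k^2}\Big)^k.
\]
Hence $h_k\ge\sqrt{2/\pi}/e$. Also, \eqref{eq:moment} implies
\[
|\log h_k(x)-\log h_k(y)|\le10(y+1/k)\qquad\text{for }0<x\le y.
\]
Since $q$ is monotone in $\ell$ and $I$ is continuous, $h_k\to h$ uniformly on compact subsets of $(0,\infty)$. The last display shows that $h(0+)$ exists and that the convergence is uniform up to $0$.

To prove strict monotonicity, fix $0<x<y$ and $\epsilon>0$. Put $\theta=(x/y)^2$ and $k'=k+\lceil\epsilon k\rceil$. Keeping each point of $\Pi$ with probability $\theta$, and then scaling by $x/y$, produces a unit Poisson process. Therefore
\[
q(k,xk)\ge q(k',yk)\binom{k'}k\theta^k(1-\theta)^{k'-k}.
\]
Using $\binom{k'}{j}\ge(k'/j)^j$ with $j=k'-k$, we obtain in the limit
\[
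I(x)\le(1+\epsilon)\,I\Big(\frac y{1+\epsilon}\Big)-\log\theta-\epsilon\log\frac{1-\theta}\epsilon.
\]
The convex function $I$ is locally Lipschitz, so the first term is $I(y)+O(\epsilon)$. For small $\epsilon$ this gives $I(x)<I(y)-\log\theta$, that is, $h(x)<h(y)$.
\end{proof}

Set $I(0)=\infty$. By the two lemmas, $I$ is a continuous decreasing bijection from $[0,c_0]$ onto $[0,\infty]$. We define
\[
\gamma(\alpha):=h\big(I^{-1}(\alpha)\big).
\]
This function has the properties listed at the start of Theorem~\ref{thm:ktsp}.

It suffices to prove part (ii) of that theorem along subsequences on which $\log n/(k-1)\to\alpha\in[0,\infty]$. We fix such a subsequence and write $F=\|f\|_\infty$. For a trial constant $t>0$, put
\[
x_n=t\,n^{-\frac1{2k-2}},\qquad x=\lim x_n=t\,e^{-\alpha/2}.
\]
Then $nx_n^{2k-2}=t^{2k-2}$ and $x_n(k-1)/\sqrt n=t\,r_{k,n}$. Moreover,
\begin{equation}\label{eq:threshold}
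t<\gamma(\alpha)\ \Longrightarrow\ t<h(x),\qquad\qquad t>\gamma(\alpha)\text{ and }\alpha>0\ \Longrightarrow\ t>h(x).
\end{equation}
For $\alpha=\infty$, this holds because $h(x)=h(0)=\gamma(\infty)$. For finite $\alpha$, it follows from $\gamma(\alpha)=I^{-1}(\alpha)e^{\alpha/2}$ and $h(x)=t\,e^{(I(x)-\alpha)/2}$.

We will prove (ii) in probability. Convergence in $L^1$ then follows from the next tail bound, proved in Appendix~\ref{app:rate}.

\begin{lemma}\label{lem:tail}
If $\mu$ has a density on $[0,1]^2$ bounded by $F$, there is $\eta=\eta(F)>0$ such that $\Pb[\lk>Ct\,r_{k,n}]\le2e^{-\eta t^2}$ for all $2\le k\le n$ and $t\ge10$.
\end{lemma}

\subsection{Lower bounds on the \texorpdfstring{$k$}{k}-TSP}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ktsp}(ii)]
Fix $t<\gamma(\alpha)$ and $\rho>F$. We can couple $V$ with a Poisson process of intensity $\rho n$ on $[0,1]^2$ that contains $V$ with probability $1-o(1)$. Dilate by $\sqrt{\rho n}$, and cover the resulting square with a grid of spacing $x_n$, which has $O(n/x_n^2)$ points. A path of length at most $x_n(k-1)$ extends to a path of length at most $x_nk$ that starts at a grid point. Hence
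\[
\Pb\Big[\lk\le\frac{t\,r_{k,n}}{\sqrt\rho}\Big]\le o(1)+O\Big(\frac n{x_n^2}\Big)\,q(k,x_nk)=o(1)+O(1)\Big(\frac t{h_k(x_n)}\Big)^{2k}.
\]
This tends to $0$ by Lemma~\ref{lem:h} and \eqref{eq:threshold}. Now let $t\uparrow\gamma(\alpha)$ and $\rho\downarrow F$.
\end{proof}

For part (iii), Lemma~\ref{lem:conc} allows us to work with expectations.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ktsp}(iii)]
Let $V_1$ be the points of $V^{\rm a}$ on an optimal path, and let $V_2=V^{\rm a}\setminus V_1$. Then $|V_2|\le n-k$ and $L(V_1)\le\lk+\sqrt2$. By Proposition~\ref{prop:partition}(a) and \eqref{eq:merge}, there are functions $a_n$ with values in $[0,1]$ such that
\[
\int f\,(1-a_n)\le1-\delta+o(1),\qquad\int\sqrt f\,\psi(a_n)\le\frac{\E[\lk]}{\sqrt n}+o(1).
\]
Multiplying $1-a_n$ by a suitable constant in $[0,1]$ gives a function $a_n'$ that is feasible for $\Psi_f(\delta)$ and satisfies $\int f|a_n'-a_n|\to0$. By the Cauchy--Schwarz inequality and the uniform continuity of $\psi$,
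\[
\int\sqrt f\,|\psi(a_n')-\psi(a_n)|\le\Big(\int f\,|\psi(a_n')-\psi(a_n)|^2\Big)^{1/2}\longrightarrow0.
\]
Thus $\liminf\E[\lk]/\sqrt n\ge\Psi_f(\delta)$.
\end{proof}

\subsection{Upper bounds on the \texorpdfstring{$k$}{k}-TSP}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ktsp}(iii)]
Let $a$ be feasible for $\Psi_f(\delta)$. After rounding $a$ upward, at an arbitrarily small cost, we may assume that it takes finitely many values. By \eqref{eq:attain} and Proposition~\ref{prop:partition}(b), there are $2$-partitions of $V^{\rm a}$ such that, in $L^1$,
\[
\frac{L(V_1)}{\sqrt n}\to\int\sqrt f\,\psi(a),\qquad\frac{|V_2|}n\to\int f\,(1-a)\le1-\delta.
\]
To reach $k$ points, we add $(|V_2|-n+k)^+$ points to $V_1\cup V^{\rm s}$. The expected number added is $o(n)$. By Lemma~\ref{lem:patch}(a), $\E[\lk]\le\E L(V_1)+o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ktsp}(ii)]
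Fix $0<\rho<F$. In both cases below, we finish by letting $\rho\uparrow F$.

First suppose that $\alpha=0$, so that $r_{k,n}\sim k/\sqrt n$. Let $D=\{f\ge\rho\}$ and $0<\delta<\mu(D)$. The feasible function $a=\delta\mathbf 1_D/\mu(D)$ gives $\Psi_f(\delta)\le\delta\,c(\delta/\mu(D))/\sqrt\rho$. A path through $\lceil\delta n\rceil$ points contains $\lfloor\delta n/k\rfloor$ disjoint sub-paths with $k$ points each. By part (iii), almost surely,
\[
\limsup\frac{\lk}{r_{k,n}}\le\frac{c(\delta/\mu(D))}{\sqrt\rho}.
\]
The right side tends to $c_0/\sqrt\rho$ as $\delta\downarrow0$.

Now suppose that $\alpha>0$, so that $k=O(\log n)$, and fix $t>\gamma(\alpha)$. By \eqref{eq:threshold}, we can choose $y>x$ and $t'$ with $h(y)<t'<t$. Since $I$ is continuous, there is $\epsilon\in(0,1/18)$ such that $k'=\lceil k/(1-18\epsilon)\rceil$ satisfies
\[
q(k',yk)\ge(y/t')^{2k}\qquad\text{for all large }k.
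\]
We can couple $V$ with a Poisson process of intensity $\rho nf/F$ that is contained in $V$ with probability $1-o(1)$. Tile the plane with cells of side $3x_nk/\sqrt{\rho n}$. Call a cell \emph{dense} if the average of $f/F$ over it is at least $1-\epsilon$. The side of the cells tends to $0$, so the cell averages of $f$ converge to $f$ in $L^1$. The set $\{f>(1-\epsilon/2)F\}$ has positive area. Hence there are $\Omega(n/(x_nk)^2)$ dense cells.

Take a dense cell and dilate it to side $3yk$. The intensity becomes $(x_n/y)^2g$, where $0\le g\le1$ has average at least $1-\epsilon$, and $x_n\le y$ for large $n$. We generate this process as follows. Let $U$ be uniform on the central square of side $yk$ and independent of $\Pi$. Start from the unit Poisson process $U+\Pi$. Keep each point $z$ in the cell with probability $g(z)$, and then keep each survivor with probability $(x_n/y)^2$.

With probability $q(k',yk)$, there is a path of length at most $yk$ from the origin through $k'$ points of $\Pi$. Select one as a function of $\Pi$, and condition on $\Pi$. Its translate by $U$ lies in the cell. Each of its points is uniform on a square that occupies one ninth of the cell, so the first thinning deletes it with probability at most $9\epsilon$. By Markov's inequality, with probability at least $1/2$, at least $(1-18\epsilon)k'\ge k$ of the points survive. The second thinning keeps $k$ given survivors with probability $(x_n/y)^{2k}$.

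In the original units, each dense cell therefore contains a path through $k$ points of length at most $x_nk/\sqrt{\rho n}$, with probability at least $\frac12(x_n/t')^{2k}$. The cells are independent, and these probabilities sum to
\[
\Omega\Big(\frac n{(x_nk)^2}\Big)\Big(\frac{x_n}{t'}\Big)^{2k}=\Omega\Big(\frac1{k^2}\Big)\Big(\frac t{t'}\Big)^{2k}\longrightarrow\infty.
\]
Thus $\lk\le\frac k{k-1}\,t\,r_{k,n}/\sqrt\rho$ with probability $1-o(1)$. Let $t\downarrow\gamma(\alpha)$.
\end{proof}

\subsection{The case of fixed \texorpdfstring{$k$}{k}}

This case is a standard Poisson approximation, of the kind studied by Silverman and Brown \cite{SB}.

\begin{proof}[Proof of Theorem~\ref{thm:ktsp}(i)]
Put $\ell=t\,n^{-k/(2k-2)}$. For a $k$-subset $S$ of $\{1,\dots,n\}$, let $\xi_S$ indicate that $(X_i)_{i\in S}$ lie on a path of length at most $\ell$. Let $Y\subset\R^{2k-2}$ be the bounded set in the definition of $v_k$. Since translations are continuous in $L^k$,
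\[
\E\xi_S=\ell^{2k-2}\int_Y\int f(z)\prod_{i=2}^kf(z+\ell y_i)\,dz\,dy\sim\ell^{2k-2}\,k!\,v_k\int f^k.
\]
Hence $\nu_n:=\sum_S\E\xi_S\to v_kt^{2k-2}\int f^k$. Each $\xi_S$ is independent of the family $(\xi_{S'})_{S'\cap S=\emptyset}$, so the Chen--Stein bound \cite[Theorem 1]{AGG} gives
\[
\big|\Pb[\lk>\ell]-e^{-\nu_n}\big|\le\sum_{S\cap S'\ne\emptyset}\E\xi_S\,\E\xi_{S'}+\sum_{S\cap S'\ne\emptyset,\ S\ne S'}\E[\xi_S\xi_{S'}].
\]
The first sum is $O(1/n)$. In the second, $\xi_S\xi_{S'}=1$ forces all the points involved to lie within distance $\ell$ of a shared one. Pairs with $|S\cup S'|=k+j$, where $j\ge1$, therefore contribute $O(n^{k+j}\ell^{2(k+j-1)})=O(n^{-j/(k-1)})$. This proves convergence in law. The means converge by Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Strict convexity}

We pay the server a price $\lambda>0$ for each point visited. The \emph{profit} of a set $W$ is $\lambda|W|-L(W)$, and $M_\lambda(P)$ denotes the largest profit of a subset of $P$. If $\psi$ had an affine piece, the optimal fraction of visited points would jump at some price. We rule this out by comparing two effects in a square of side $s$. Rerouting along its boundary costs $O(s)$. Changing the price by a relative amount $t/s$ changes profits by order $ts$, and is equivalent to a dilation too small to be detected reliably from the points.

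Let
\[
p(\lambda)=\max_{0\le\delta\le1}\big(\lambda\delta-\psi(\delta)\big),
\]
and let $[\delta_-(\lambda),\delta_+(\lambda)]$ be the interval of maximizers. Note that $\delta_-(\lambda')\ge\delta_+(\lambda)$ for $\lambda'>\lambda$. By \eqref{eq:unif}, $M_\lambda(\Pi_s)/s^2\to p(\lambda)$ in $L^1$. By \eqref{eq:unif} again, any sets $W_s\subset\Pi_s$ with profit at least $M_\lambda(\Pi_s)-17s$ satisfy
\begin{equation}\label{eq:nearopt}
\operatorname{dist}\big(|W_s|/s^2,\ [\delta_-(\lambda),\delta_+(\lambda)]\big)\longrightarrow0\quad\text{in }L^1.
\end{equation}
Partition $[0,ms]^2$ into $m^2$ squares $Q_i$ of side $s$. Lemma~\ref{lem:patch}(b) gives $|M_\lambda(\Pi_{ms})-\sum_iM_\lambda(\Pi\cap Q_i)|\le Cm^2s$. Taking expectations, dividing by $m^2$ and letting $m\to\infty$, we find
\begin{equation}\label{eq:boundary}
\big|\E M_\lambda(\Pi_s)-s^2p(\lambda)\big|\le Cs\qquad\text{for all }\lambda,s>0.
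\end{equation}

Let $N_{\lambda,s}(P)$ be the largest size of a subset of $P$ whose profit is at least $M_\lambda(P)-17s$.

\begin{lemma}\label{lem:dense}
For all $\lambda,s>0$, we have $\E N_{\lambda,s}(\Pi_s)\ge\delta_+(\lambda)s^2$. Moreover, $N_{\lambda,s}(\Pi_s)/s^2\to\delta_+(\lambda)$ in $L^1$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Fix $\lambda'>\lambda$, and let $W$ attain $M_{\lambda'}(\Pi_{ms})$. Suppose that $W\cap Q_i\ne\emptyset$. Then the profit of $W\cap Q_i$ at price $\lambda'$ is at least $M_{\lambda'}(\Pi\cap Q_i)-17s$. Otherwise, by Lemma~\ref{lem:patch}(c), replacing it with the best subset of $\Pi\cap Q_i$ would improve $W$. Hence $|W\cap Q_i|\le N_{\lambda',s}(\Pi\cap Q_i)$, and this also holds when $W\cap Q_i$ is empty. Summing over $i$ and applying \eqref{eq:nearopt} to $W$ gives
\[
\E N_{\lambda',s}(\Pi_s)\ge\liminf_{m\to\infty}\frac{\E|W|}{m^2}\ge\delta_-(\lambda')s^2\ge\delta_+(\lambda)s^2.
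\]
The set $\Pi_s$ has finitely many subsets, and their profits are continuous in the price. Thus $\limsup_{\lambda'\downarrow\lambda}N_{\lambda',s}(\Pi_s)\le N_{\lambda,s}(\Pi_s)$. All these variables are at most $|\Pi_s|$, so the reverse Fatou lemma gives the first claim.

By \eqref{eq:nearopt}, the positive part of $N_{\lambda,s}(\Pi_s)/s^2-\delta_+(\lambda)$ tends to $0$ in $L^1$. This difference has nonnegative mean, so its negative part also tends to $0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that $\psi$ is affine on an interval of positive length, with slope $\lambda$. Then $\lambda\ge c_0>0$, and $\delta_-:=\delta_-(\lambda)$ is smaller than $\delta_+(\lambda)$. Choose $\bar\delta$ strictly between them. Fix $t>0$, let $s\to\infty$, and put $\theta=1-t/s$.

The set $P=\theta^{-1}\Pi_{\theta s}$ is a Poisson process of intensity $\theta^2$ on $[0,s]^2$. Its likelihood ratio with respect to $\Pi_s$ is $\theta^{2|\Pi_s|}e^{(1-\theta^2)s^2}$. The second moment of this ratio is $e^{(1-\theta^2)^2s^2}\le e^{4t^2}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:dense},
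\[
\Pb\big[N_{\lambda,s}(P)<\bar\delta s^2\big]\le e^{2t^2}\,\Pb\big[N_{\lambda,s}(\Pi_s)<\bar\delta s^2\big]^{1/2}\longrightarrow0.
\]
The profit of $W$ at price $\theta\lambda$ is $\theta$ times the profit of $\theta^{-1}W$ at price $\lambda$. So, with probability $1-o(1)$, some $W\subset\Pi_{\theta s}$ satisfies
\[
|W|\ge\bar\delta s^2,\qquad\theta\lambda|W|-L(W)\ge M_{\theta\lambda}(\Pi_{\theta s})-17s.
\]
Evaluating this same set at price $\lambda$ gives
\[
\Delta:=M_\lambda(\Pi_{\theta s})-M_{\theta\lambda}(\Pi_{\theta s})\ge(1-\theta)\lambda|W|-17s\ge(t\lambda\bar\delta-17)s.
\]
Since $\Delta\ge0$ always, $\liminf\E\Delta/s\ge t\lambda\bar\delta-17$.

On the other hand, $p(\theta\lambda)\ge\theta\lambda\delta_--\psi(\delta_-)=p(\lambda)-(1-\theta)\lambda\delta_-$. By \eqref{eq:boundary}, $\E\Delta\le(t\lambda\delta_-+2C)s$. We conclude that $t\lambda(\bar\delta-\delta_-)\le17+2C$ for every $t>0$, which is impossible. Hence $\psi$ is strictly convex. Since $\psi(0)=0$, the function $c(\delta)=\psi(\delta)/\delta$ is strictly increasing.

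Now suppose that the last claim of the theorem fails. By convexity, $(\beta-\psi(1-\epsilon))/\epsilon$ is then bounded by some $\lambda$ for all $\epsilon\in(0,1]$, which means that $\delta_+(\lambda)=1$. Lemma~\ref{lem:dense} gives $\E N_{\lambda,s}(\Pi_s)\ge\E|\Pi_s|$, so $N_{\lambda,s}(\Pi_s)=|\Pi_s|$ almost surely. As $M_\lambda\ge0$, for every $s$ we get
\[
L(\Pi_s)\le\lambda|\Pi_s|+17s\qquad\text{almost surely}.
\]
With positive probability, however, $\Pi_s$ consists of exactly $40^2$ points at mutual distances at least $s/50$. In that case $L(\Pi_s)\ge32s$. This is a contradiction once $15s>1600\lambda$.
\end{proof}

\section{The Traveling Repairman Problem}\label{sec:trp}

Suppose that the repairman serves classes $V_1,\dots,V_K$ in turn, following a shortest tour in each. A customer of class $j$ waits for at most the first $j$ tours and the links between them. This suggests the definitions
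\[
J(A,B):=\sum_{1\le i\le j\le K}B_iA_j,\qquad\Lambda(f):=\inf_{K\ge1}\ \min_{(A,B)\in\cR_K(f)}J(A,B).
\]

\begin{theorem}\label{thm:trp}
For every compactly supported $\mu$,
\[
\frac{l_{TRP}}{n\sqrt n}\longrightarrow\Lambda(f)\qquad\text{almost surely and in }L^1.
\]
\end{theorem}

If $\mu$ is uniform on a set of area $\cA$, then $\cR_K(f)=\{(A,\sqrt\cA\,B):(A,B)\in\operatorname{conv}\cC_K\}$. The limit is then $\beta_{TRP}\sqrt\cA$, where
\[
\beta_{TRP}:=\inf_K\ \min_{\operatorname{conv}\cC_K}J
\]
is a universal constant. In this case $G(f)=\sqrt\cA/2$. The next theorem compares $\Lambda$ with $G$ in general.

\begin{theorem}\label{thm:compare}
If $\int f>0$, then
\[
c_0\,G(f)<\Lambda(f)<\beta\,G(f).
\]
In particular, $c_0/2<\beta_{TRP}<\beta/2$. Moreover, the ratio $\Lambda(f)/G(f)$ is not the same for all probability densities $f$.
\end{theorem}

By Lemma~\ref{lem:conc}, it is enough to prove Theorem~\ref{thm:trp} for expectations. Throughout this section, $\sigma=\int f$ and $S=\int\sqrt f$.

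\subsection{Lower bound on the TRP}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:trp}]
Fix $K$. List the points of $V^{\rm a}$ in the order in which an optimal route serves them. Cut the list into consecutive blocks $V_1,\dots,V_K$ whose sizes differ by at most one. The route takes time at least $L(V_i)-\sqrt2$ to go from the first point of $V_i$ to the last. Hence
\[
l_{TRP}\ge\sum_{i<j}L(V_i)\,|V_j|-\sqrt2\,Kn.
\]
Define $(A^n,B^n)$ as in Proposition~\ref{prop:partition}(a). We have $|V_j|/n\to\sigma/K$ in $L^1$, and $L(V_i)/\sqrt n\le C$. It follows that
\[
\frac{\E\big[L(V_i)\,|V_j|\big]}{n\sqrt n}=B_i^nA_j^n+o(1).
\]
By Lemma~\ref{lem:patch}(a), $B_j^n\le C/\sqrt K+o(1)$, so the diagonal terms satisfy $\sum_jB_j^nA_j^n\le C/\sqrt K+o(1)$. Proposition~\ref{prop:partition}(a) now gives
\[
\liminf_{n\to\infty}\frac{\E[l_{TRP}]}{n\sqrt n}\ge\liminf_{n\to\infty}J(A^n,B^n)-\frac C{\sqrt K}\ge\Lambda(f)-\frac C{\sqrt K}.
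\]
Let $K\to\infty$.
\end{proof}

\subsection{Upper bound on the TRP}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:trp}]
Let $(A,B)\in\cR_K(f)$, and take the partitions from Proposition~\ref{prop:partition}(b). Serve $V^{\rm s}$ first and then $V_1,\dots,V_K$, each along a shortest tour. This route shows that
\[
l_{TRP}\le n\big(L(V^{\rm s})+\sqrt2\,K\big)+\sum_{i\le j}L(V_i)\,|V_j|.
\]
The first term has expectation $o(n\sqrt n)$. The variables $L(V_i)/\sqrt n$ and $|V_j|/n$ are bounded and converge in $L^1$. Therefore $\limsup\E[l_{TRP}]/(n\sqrt n)\le J(A,B)$.
\end{proof}

\subsection{Comparison with the TSP constant}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
\emph{The upper inequality.} Fix $\epsilon\in(0,1)$. By \eqref{eq:attain}, some $(a,b)\in\cC_2$ has $a=(1-\epsilon,\epsilon)$ and $b_1=\psi(1-\epsilon)$. Split $\{f>0\}$ into sets $D_1,\dots,D_K$ with $\int_{D_j}f=\sigma/K$, in such a way that $f(x)\ge f(y)$ whenever $x\in D_i$, $y\in D_j$ and $i<j$. By \eqref{eq:G},
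\[
\sum_{i\le j}\int_{D_i}\sqrt f\int_{D_j}f\le G(f)+\frac SK.
\]
On $D_j$, use the element of $\cC_{K+1}$ that gives $(a_1,b_1)$ to class $j$, gives $(a_2,b_2)$ to class $K+1$, and leaves the other classes empty. The resulting $(A,B)\in\cR_{K+1}(f)$ has $A_{K+1}\le\epsilon$ and $\sum_iB_i\le CS$. Thus $J(A,B)\le\psi(1-\epsilon)(G(f)+S/K)+C\epsilon S$. Letting $K\to\infty$,
\[
\Lambda(f)\le\beta G(f)-\big(\beta-\psi(1-\epsilon)\big)G(f)+C\epsilon S.
\]
Since $G(f)>0$, Theorem~\ref{thm:convex} makes the right side smaller than $\beta G(f)$ for small $\epsilon$.

\emph{The lower inequality.} The $k$-th customer waits at least $\lk$. Theorem~\ref{thm:ktsp}(iii) and Fatou's lemma therefore give $\Lambda(f)\ge\int_0^1\Psi_f(\delta)\,d\delta$. Let $\varphi:(0,\sigma)\to(0,\infty)$ be the nondecreasing rearrangement of $f^{-1/2}$ with respect to the measure $f\,dx$, and put $\Phi(u)=\int_0^u\varphi$. Then
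\[
G(f)=\frac12\int_0^\sigma\!\!\int_0^\sigma\min\big(\varphi(u),\varphi(v)\big)\,du\,dv=\int_0^\sigma\Phi(u)\,du.
\]
Let $0<u\le\sigma$. A function $a$ that is feasible for $\Psi_f(1-\sigma+u)$ has $\int fa\ge u$, and hence $\int\sqrt f\,a\ge\Phi(u)$. Jensen's inequality for the measure $\sqrt f\,dx/S$, followed by Theorem~\ref{thm:convex}, gives
\[
\Psi_f(1-\sigma+u)\ge S\,\psi\big(\Phi(u)/S\big)>c_0\,\Phi(u).
\]
Integrating over $u$ yields $\Lambda(f)>c_0G(f)$.

\emph{The ratio is not constant.} For uniform densities the ratio is $2\beta_{TRP}<\beta$. We show that adding a small, very dense cluster increases it. Both $\Lambda$ and $G$ are defined for unnormalized $f$ and are homogeneous of degree $3/2$, so there is no need to normalize. For small $\epsilon>0$, put $\eta=c_0\epsilon^3/\beta$. Let $f$ equal $1$ on a unit square and $(\epsilon/\eta)^2$ on a disjoint square $D$ of area $\eta^2/\epsilon$. Then $\int_Df=\epsilon$ and $\int_D\sqrt f=\eta$, so
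\[
G(f)=\tfrac12+\eta+\tfrac12\epsilon\eta.
\]
Each element of $\cR_K(f)$ has the form $(A+\epsilon A',B+\eta B')$, with $(A,B)$ and $(A',B')$ in $\operatorname{conv}\cC_K$. Since $\psi$ is convex, both vectors satisfy \eqref{eq:merge}. Let $j$ be the first index with $\sum_{i\le j}A_i\ge\epsilon$. Then $\sum_{i\le j}B_i\ge c_0\epsilon$ and $\sum_{i\ge j}A_i\ge1-\epsilon$. By bilinearity,
\[
J(A+\epsilon A',B+\eta B')\ge\beta_{TRP}+\epsilon\Big(\sum_{i\le j}B_i\Big)\Big(\sum_{i\ge j}A_i'\Big)+\eta\Big(\sum_{i<j}B_i'\Big)\Big(\sum_{i\ge j}A_i\Big).
\]
If $\sum_{i\ge j}A_i'\ge\epsilon$, the second term is at least $c_0\epsilon^3=\beta\eta$. Otherwise $\sum_{i<j}B_i'\ge\psi(1-\epsilon)$, and the third term is at least $\eta(1-\epsilon)\psi(1-\epsilon)$. The latter bound is the smaller of the two. Hence
\[
\Lambda(f)-2\beta_{TRP}\,G(f)\ge\eta\Big[(1-\epsilon)\psi(1-\epsilon)-(2+\epsilon)\beta_{TRP}\Big].
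\]
As $\epsilon\downarrow0$, the bracket tends to $\beta-2\beta_{TRP}>0$.
\end{proof}

\section{Conclusion}

We have replaced the constant-factor estimates of \cite{BJJ} for the $k$-TSP and the TRP by limit theorems, and shown that the freedom to skip or postpone customers lowers the leading constant in both problems. Like $\beta$ itself, the objects $\gamma$, $c$ and $\cC_K$ are defined by limits, and we have no closed form for them.

Several questions remain. For $k=o(n)$ we assumed a bounded density, and we have not determined the rate for unbounded ones. The bound $\beta G(f)$ is attained by no density, but we do not know whether $\sup_f\Lambda(f)/G(f)$ equals $\beta$. Finally, the proof of strict convexity uses the fact that the perimeter of a square is of the same order as the square root of its area. It does not settle the Aldous--Krikun problem in dimension three or more.

\appendix

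\section{Proofs of the preliminary results}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
The bound $L(W)\le Cs\sqrt{|W|}$ is classical \cite{BHH,Steele}. Skipping points does not lengthen a tour, and two tours in the square can be merged at cost $2\sqrt2\,s$. Merging tours of $W'$ and $W\setminus W'$ gives the remaining bound in (a).

For (b) and (c) we use Karp's patching argument \cite{Karp}. Let $Q$ be a square of side $s$. A finite family of arcs with endpoints on $\partial Q$ forms, together with $\partial Q$, a connected graph whose odd vertices lie on $\partial Q$. Doubling alternate pieces of $\partial Q$ between odd vertices makes it Eulerian. So one closed walk covers the arcs and $\partial Q$, and its length exceeds that of the arcs by at most $8s$.

Let $\ell_Q$ be the length of an optimal tour of $W$ in the interior of $Q$. Patching the inner arcs gives $L(W\cap Q)\le\ell_Q+8s$. If $W\cap Q\ne\emptyset$, patching the outer arcs gives a closed walk of length at most $L(W)-\ell_Q+8s$ that covers $W\setminus Q$ and $\partial Q$. Both statements are immediate if the tour does not meet $\partial Q$. A tour of $W'$ can be attached to $\partial Q$ at cost $s$, which proves (c).

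Summing the first bound over the $Q_i$ gives one half of (b). For the other half, attach the tour of each $W\cap Q_i$ to a tour through the centers of the $Q_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Fix $\epsilon\in(0,1)$. Choose $\phi\ge0$, equal to a constant $\phi_i$ on each cell $Q_i$ of a dyadic $m\times m$ grid of $[0,1]^2$, with $\|f-\phi\|_1\le\epsilon$. Then $\|\sqrt f-\sqrt\phi\|_1\le\sqrt\epsilon$. Replacing $f$ by $\phi$ therefore changes each coordinate in \eqref{eq:R} by at most $C\sqrt\epsilon$.

Make the sample size Poisson with mean $n$, and then thin and add points. This couples $V^{\rm a}$ with a Poisson process $P$ of intensity $n\phi$ so that $\E|V^{\rm a}\triangle P|\le\epsilon n+\sqrt n$. A partition of either set induces a partition of the other: common points keep their class, and new points join class $1$. By Lemma~\ref{lem:patch}(a), this changes $|V_j|/n$ and $L(V_j)/\sqrt n$ by at most $C\sqrt\epsilon+o(1)$ in $L^1$. As $\epsilon$ is arbitrary, it suffices to prove both parts for $P$ and $\phi$. In (b), it also suffices to achieve an arbitrarily small limiting error, by a diagonal argument.

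If $\phi_i>0$, dilation by $\sqrt{n\phi_i}$ turns $P\cap Q_i$ into a copy of $\Pi_{s_i}$, where $s_i=\sqrt{n\phi_i}/m\to\infty$. A partition $(V_j)$ of $P$ corresponds to partitions $(W_j^i)$ of these copies. By Lemma~\ref{lem:patch}(b), with sums over the cells where $\phi_i>0$,
\begin{equation}\label{eq:cells}
\frac{|V_j|}n=\sum_i\frac{\phi_i}{m^2}\,\frac{|W_j^i|}{s_i^2},\qquad\frac{L(V_j)}{\sqrt n}=\sum_i\frac{\sqrt{\phi_i}}{m^2}\,\frac{L(W_j^i)}{s_i^2}+O\Big(\frac m{\sqrt n}\Big).
\end{equation}

(a) Profiles are bounded, and $\cC_K$ contains all their limit points. So the profile of $(W_j^i)_j$ is within $o(1)$ of $\cC_K$ for each $i$. Taking expectations in \eqref{eq:cells} proves (a).

(b) A measurable map into $\cC_K$ is an almost everywhere limit of maps into $\cC_K$ that are constant on dyadic cells: take cell averages and move each to a nearest point of $\cC_K$. After refining the grid, we may thus assume that the map in \eqref{eq:R} is constant on each $Q_i$. By \eqref{eq:cells}, it remains to realize a given $(a,b)\in\cC_K$ on $\Pi_R$ as $R\to\infty$, up to an arbitrarily small error in $L^1$.

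Choose $s\ge1/\epsilon$ and a partition of $\Pi_s$ whose profile is within $\epsilon$ of $(a,b)$. Use independent copies of it in $\lfloor R/s\rfloor^2$ squares of side $s$ in $[0,R]^2$. Put the leftover points in class $1$. There are at most $2sR$ of them in expectation, so they add $o(R^2)$ to the expected size and tour length. By the law of large numbers and Lemma~\ref{lem:patch}(b), $|W_j|/R^2$ and $L(W_j)/R^2$ are within $C\epsilon+o(1)$ of $a_j$ and $b_j$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
We follow Rhee \cite{Rhee}. If $r$ points are moved, we can visit them first and then follow the old route through the unmoved points. This adds at most $C\sqrt r$ to the length and to every latency. So $Z_n$ changes by at most $C\sqrt{r/n}$.

For a product measure on $n$ coordinates, the probability of being at Hamming distance at least $r$ from an event $H$ is at most $e^{-r^2/n}/\Pb[H]$ \cite[Proposition 2.1.1]{Talagrand}. Let $m_n$ be a median of $Z_n$. Taking $H=\{Z_n\le m_n\}$ and $H=\{Z_n\ge m_n\}$ gives
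\[
\Pb[|Z_n-m_n|\ge\epsilon]\le4e^{-\epsilon^4n/C}.
\]
The claim follows by integration and the Borel--Cantelli lemma.
\end{proof}

\section{Proofs of Lemmas \ref{lem:rate} and \ref{lem:tail}}\label{app:rate}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
We use the bridge decomposition of Hammersley and Welsh \cite{HW}. Let $z,z'\in\mathbb Z^2$ have first coordinates $z_1<z_1'$. A \emph{$(k,\ell)$-bridge} from $z$ to $z'$ is a polygonal path between them, of length at most $\ell$, that visits $k$ points of $\Pi$ in the strip $[z_1,z_1')\times\R$. Let $\bar q(k,\ell)$ be the maximum over $z,z'$ of the probability that such a bridge exists. Then $\bar q\le q$, and $\bar q(k,\ell)>0$ for $\ell\ge2$. Bridges in adjacent strips are independent and can be concatenated, so
\begin{equation}\label{eq:super}
\bar q(k+k',\ell+\ell')\ge\bar q(k,\ell)\,\bar q(k',\ell').
\end{equation}
By Fekete's lemma, $I(x):=\lim-\frac1k\log\bar q(k,xk)$ exists and is finite. It is nonincreasing, and it is midpoint convex by \eqref{eq:super}. Hence it is convex and continuous on $(0,\infty)$.

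We next show that $q$ has the same rate. Let $k,\ell\ge2$, and let $y_1,\dots,y_k$ be points of $\Pi$ visited in this order by a path of length at most $\ell$ from the origin. Let $u_i$ be the integer part of the first coordinate of $y_i$, and let $i_0$ minimize $u_i$. Let $i_1$ be the last maximizer of $u$ on $[i_0,k]$, let $i_2$ be the last minimizer on $[i_1,k]$, and continue alternately until $k$ is reached. Do the same backward from $i_0$.

On each resulting piece, $u$ stays between its two end values. In each direction, the spans $|u_{i_j}-u_{i_{j-1}}|$ decrease strictly from the second piece on. A piece of span $w$ has length at least $w-1$. So the number of pieces is $r\le C\sqrt\ell$.

A piece with end values $u_-\le u_+$ lies in the strip $[u_-,u_++1)\times\R$. Join its ends to lattice points on the two sides of this strip, by segments of length at most $2$. Assign each point shared by two pieces to only one of them. We obtain $(k_j,\ell_j)$-bridges, for $1\le j\le r$, that use disjoint sets of points of $\Pi$. Here the $\ell_j$ are integers, $\sum k_j=k$ and $\sum\ell_j\le\ell+5r$. There are at most $(k+\ell)^{C\sqrt\ell}$ choices for $r$, the lattice endpoints and the pairs $(k_j,\ell_j)$.

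The BK inequality for Poisson processes \cite{vdB} states that increasing events in a bounded region occur disjointly with probability at most the product of their probabilities. Together with \eqref{eq:super}, it gives
\[
\bar q(k,\ell)\le q(k,\ell)\le(k+\ell)^{C\sqrt\ell}\;\bar q\big(k,\ell+C\sqrt\ell\big).
\]
Since $I$ is continuous, $-\frac1k\log q(k,xk)\to I(x)$.

By Theorem~\ref{thm:AK}(b), $I(x)=0$ for $x>c_0$, and by continuity $I(c_0)=0$. Now let $x<(1-\epsilon)c_0$ for some $\epsilon>0$. Let $Y$ be the largest number of points of $\Pi$ on a path of length at most $xk$ from the origin. By Theorem~\ref{thm:AK}(b), $\Pb[Y\le(1-\epsilon)k]\to1$.

We apply Talagrand's inequality in the form of \cite[Theorem 2.29]{JLR}. Suppose that a function $Y$ of finitely many independent coordinates changes by at most $1$ when one coordinate changes, and that $Y\ge k$ can always be certified by $k$ coordinates. Then
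\[
\Pb[Y\le k-t]\;\Pb[Y\ge k]\le e^{-t^2/(4k)}.
\]
Our $Y$ has these properties when each coordinate holds at most one point. The restriction of $\Pi$ to the disk of radius $xk$ is a limit in total variation of such binomial processes, so the inequality holds for $\Pi$. Taking $t=\epsilon k$ gives $I(x)\ge\epsilon^2/4>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We use the crowded-cell construction of \cite{BJJ}. If a cell of the $m\times m$ grid contains $k$ points, then $\lk\le C\sqrt k/m$. Such a cell always exists for $m=\lfloor\sqrt{n/k}\rfloor$, so $\lk\le Cn^{1/(2k-2)}r_{k,n}$. We may therefore assume that $t\le n^{1/(2k-2)}$. In particular, $t^2\le n$.

Put $u=n^{k/(2k-2)}/(t\sqrt k)\ge\sqrt{n/k}$ and $m=\lceil u\rceil\le2u$. A cell with $k$ points then gives $\lk\le Ct\,r_{k,n}$. At least $m^2/(2F)$ cells have mass at least $1/(2m^2)$. Except with probability $e^{-n/6}$, the sample contains a coupled Poisson process of intensity $nf/2$. In each of these cells, the mean number of Poisson points is at least $\nu=n/(4m^2)$, and $\nu\le k$. So the cell contains at least $k$ points with probability at least $e^{-\nu}\nu^k/k!\ge(\nu/(ek))^k$. These events are independent, and for $t\ge10$ their probabilities sum to at least
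\[
\frac{m^2}{2F}\Big(\frac n{4ekm^2}\Big)^k\ge\frac1{8eFk}\Big(\frac{t^2}{16e}\Big)^{k-1}\ge\eta t^2,
\]
for some $\eta=\eta(F)\in(0,1/6]$. The probability that no cell contains $k$ points is thus at most $e^{-\eta t^2}+e^{-n/6}\le2e^{-\eta t^2}$.
\end{proof}

\end{document}
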